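# Space-Times with More Than One Asymptotically Shear-free and Twist-free Congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many asymptotically shear-free and twist-free null geodesic congruences a radiating space-time can carry. We construct radiative data without axial symmetry that carry two, starting from Minkowski-vector solutions of the Moutard equation. If the news vanishes on one cut, every pair of congruences with no cut in common arises in this way, and if each has such a cut, a third congruence forces the radiation to be axially symmetric. For generic data in the Kozameh–Newman class we prove that the congruence is globally unique. Finally, we show that a radiating congruence can be deformed exactly when it is axially symmetric over some interval of time.

## 1. Introduction

In an asymptotically flat space-time, the null normals to any slicing of $\mathfrak I^+$ form a twist-free congruence. The congruence is also asymptotically shear-free when every slice solves the good cut equation. The solutions of that equation are in general complex, and form H-space [3,4,5]. Real slicings by good cuts are exceptional, the best known examples being those of the Robinson–Trautman metrics [2]. Kozameh and Newman [1] found all the Bondi shears that admit one such slicing. They also argued, from the linearized equation, that generically there is no other real solution nearby. This leaves open which shears are the exceptions, and whether there can be other congruences far from the given one.

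The closest later work known to us is Randall's [6] on the conformal-to-Einstein equation of a Möbius surface, which has the form of the linearized good cut equation. He obtained its prolongation and partial results on the dimension of its kernel. Real good cuts can also be viewed as holomorphic curves in a Lorentzian CR manifold, whose local theory is due to Bryant [7]. Neither work addresses the number of global slicings.

Our purpose here is to treat this nonlinear, global problem. We construct the shears with two congruences and prove a converse (Results A and B). We then show that three congruences force axial symmetry (C), replace generic isolation by generic uniqueness (D), and find the exact exceptions to isolation (E). As in [1], we work entirely with the free data on $\mathfrak I^+$. These are assumed smooth, but not analytic or small.

## 2. Construction

### 2.1 Real good cuts

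Let $(u,x)$, $x\in S^2\subset\mathbb R^3$, be Bondi coordinates. Let $\sigma$ be the shear and $N=\dot\sigma$ the news, with a dot denoting $\partial_u$. A *real good cut* is a real function $u=Z(x)$ with

$$\eth^2Z=\sigma(Z,x).\tag{1}$$

We identify quantities of spin-weight 1 and 2 with vectors and trace-free symmetric tensors. Thus $\eth Z$ is the gradient and $\eth^2Z$ the trace-free Hessian.

A *good family* is a family $u=H(s,x)$ of real good cuts, with $s$ in an open interval and $V=H_s>0$. The region it covers is its *slab*. Families with the same cuts define the same congruence. Any $H$ with $H_s>0$ is a good family for the shear defined by $\sigma(H,x)=\eth^2H$; this is the class found in [1]. Differentiating Eq. (1) gives

$$\eth^2V=NV.\tag{2}$$

For any function on the unit sphere,

$$\operatorname{div}(\eth^2f)=\nabla(f+\tfrac12\Delta f).\tag{3}$$

Eqs. (1) and (3) give a closed system of ordinary differential equations for $(Z,\nabla Z,\Delta Z)$ along any curve (compare [6]). A real good cut is therefore determined by these quantities at one point.

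Now let $Z$ be a real good cut that lies in the slab of $H$ but is not in the family. At a critical point of $s|_Z$, the cut touches some $H(s,\cdot)$. The difference $H(s,\cdot)-Z$ then has vanishing value, gradient and trace-free Hessian. Its Hessian is $k$ times the metric, and $k\ne0$ because the cuts differ. Every critical point is thus a nondegenerate maximum or minimum. Since $S^2$ has Euler characteristic 2, there are exactly two. We call them *poles*. Every other level set of $s|_Z$ is a single closed curve.

By a *pair* we mean two good families $H_1(s,x)$, $H_2(t,x)$ with the same slab and no cut in common. Put

$$F(s,t,x)=H_1(s,x)-H_2(t,x),\qquad M=\nabla F.$$

The slab can be identified with the hypersurface $F=0$, on which

$$V_2\,dt-V_1\,ds=M\cdot dx.\tag{4}$$

The map $(s,t)$ sends the slab onto a strip $t_-(s)\le t\le t_+(s)$ with smooth edges. Over each interior point lies one closed curve, on which $M\ne0$. Over the edges lie two curves of poles, where $M=0$ and $\nabla M=k\cdot\mathbb 1$ with $k\ne0$.

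### 2.2 Two congruences

In flat space a pair comes from two world-lines, whose separation vector satisfies $\xi_{st}=0$. To obtain radiation we replace this by the Moutard equation [8],

$$\xi_{st}=\lambda(s,t)\,\xi.\tag{5}$$

Here $\xi$ is a nowhere zero real Minkowski vector on a strip, and $\lambda$ is a smooth real function. With $l=(1,x)$, set

$$Y(s,t,x)=\xi\cdot l=\xi^0-\vec\xi\cdot x,$$

so that $\eth^2Y=0$. We call $\xi$ *admissible* if three conditions hold:

- For each $(s,x)$, $Y$ has exactly one zero $t=\tau(s,x)$ in the strip.
- At that zero, $Y_s>0>Y_t$.
- The range of $\tau(\cdot,x)$ does not depend on $x$.

With an arbitrary real supertranslation $\alpha$, define

$$H_1(s,x)=\alpha(x)+\int_{s_0}^sY_s\big(s',\tau(s',x),x\big)\,ds',\qquad H_2(\tau(s,x),x)=H_1(s,x).\tag{6}$$

**Result A.** *For every admissible solution of Eq. (5), $H_1$ and $H_2$ form a pair for one and the same Bondi shear. Its news is*

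$$N=\frac{\lambda\,M^2}{V_1V_2},\qquad M=\eth Y.\tag{7}$$

To see this, note that on $Y=0$ Eq. (6) gives $F=0$, $V_1=Y_s$ and $V_2=-Y_t$. Hence $F-Y=EY^2$ with $E$ smooth. Applying $\partial_s\partial_t$ and using $F_{st}=0$ gives

$$-\lambda Y=2EY_sY_t+O(Y).$$

So $E=E'Y$. The same equation at the next order gives $6E'Y_sY_t=-\lambda$ on $Y=0$. Therefore

$$\eth^2F=\frac{\lambda Y(\eth Y)^2}{V_1V_2}+O(Y^2).\tag{8}$$

This calculation is made over the interior of the strip, and its consequences on $Y=0$ extend to the edges by continuity.

Eq. (8) shows that $\eth^2H_1=\eth^2H_2$ at every point of the slab, so the two families define the same shear. Its $s$-derivative, with Eq. (2), gives Eq. (7). A common cut would require $Y(s,t,\cdot)\equiv0$, which is excluded since $\xi\neq0$.

As an example, take

$$\xi_0=(s-t,\tfrac12\cos t,\tfrac12\sin t,0),\qquad \xi=\xi_0+\int_{-\infty}^s\!\int_{-\infty}^t\lambda\,\xi,\tag{9}$$

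where $\lambda\not\equiv0$ is small and has compact support in $|s-t|<\frac14$. Iteration solves this Volterra equation, and $\xi-\xi_0$ is uniformly small in $C^1$. For $\xi_0$ we have $Y_s=1$ and $Y_t\le-\frac12$, and the zeros lie in $|s-t|\le\frac12$. So $\xi$ is admissible on $|s-t|\le1$.

Both families cover all of $\mathfrak I^+$, and the news is a nonzero burst of compact support. Moreover $\xi\wedge\xi_s\wedge\xi_t\ne0$, so the circles $\xi\cdot l=0$ form a genuine two-parameter family. By Eq. (7) they are tangent to eigendirections of $N$. For an axially symmetric $V_1$ these directions would follow the parallels and meridians, so $V_1$ has no axial symmetry in any Bondi frame.

### 2.3 The converse

We next ask whether there are other pairs. If one of the cuts is free of radiation, there are none.

**Result B.** *Suppose that the news vanishes on one cut of either family of a pair. Then the pair is given by Eq. (6), for an admissible solution of Eq. (5).*

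The proof concerns the real function

$$y=\operatorname{Im}(N\overline M^{\,2}),$$

which vanishes exactly where $M$ is zero or an eigenvector of $N$. We show that $y$ satisfies a homogeneous wave equation, deduce that $y\equiv0$, and then recover $\xi$.

*The wave equation.* In a stereographic chart put $P=1+\zeta\bar\zeta$, and replace $u$ by $Pu$ and $\sigma$ by $\sigma/P$. Eq. (1) becomes $Z_{\zeta\zeta}=\sigma$, and $y$ changes by a positive factor. Regard $p_i=\partial_\zeta H_i$ as functions on the slab, and define

$$\partial_i=\partial_\zeta+p_i\partial_u,\qquad A_i=\dot p_i=\partial_i\log V_i,\qquad \Psi_i=\bar\partial_iN.$$

Then $M=p_1-p_2$, $\partial_1-\partial_2=M\partial_u$ and $\partial_ip_i=\sigma$. The function $R=\bar\partial_1p_1-\bar\partial_2p_2$ is real. It follows that

$$\partial_1M=-MA_2,\quad\partial_2M=-MA_1,\quad\partial_1\overline M=R-M\bar A_2,\quad\partial_2\overline M=R-M\bar A_1.\tag{10}$$

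Because $H_i$ is real, so is

$$\partial_i^2\bar\partial_i^2H_i=\bar\partial_i^2\sigma=\sigma_{\bar\zeta\bar\zeta}+2\bar p_iN_{\bar\zeta}+\bar p_i^2\dot N+\bar\sigma N.$$

We use this in two ways. First we subtract the expressions for $i=1,2$. Second, we differentiate each with respect to the label of its family, obtaining $\bar\partial_i^2(V_iN)$, and use Eq. (2). The results are

$$\operatorname{Im}\big[\overline M(\Psi_1+\Psi_2)\big]=0,\tag{11}$$

$$\operatorname{Im}\big[\bar\partial_i\Psi_i+2\bar A_i\Psi_i\big]=0.\tag{12}$$

By Eq. (11), $\omega=M\bar\Psi_2-\overline M\Psi_1$ is real. Hence

$$Q:=\partial_1(\overline M^2\Psi_2)+\partial_2(\overline M^2\Psi_1)=\partial_1(|M|^2\bar\Psi_1)+\partial_2(|M|^2\bar\Psi_2)+M\partial_u(\overline M\omega).$$

Let $\equiv$ denote, for the moment, equality up to real terms. Eqs. (10)–(12) give

$$Q\equiv-|M|^2\big[(2A_1+A_2)\bar\Psi_1+(A_1+2A_2)\bar\Psi_2\big]-M^2(\bar A_2\bar\Psi_1+\bar A_1\bar\Psi_2)+M\bar A_1\omega-M\bar A_2\bar\omega.$$

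On substituting for $\omega$ and $\bar\omega$, the $M^2$ terms cancel. Using $-\bar A_i\Psi_i\equiv A_i\bar\Psi_i$, we are left with

$$Q\equiv-|M|^2(A_1+A_2)(\bar\Psi_1+\bar\Psi_2)=-(A_1+A_2)\overline M^2(\Psi_1+\Psi_2).$$

By Eq. (10), $\overline M^2\Psi_2=(\bar\partial_2+2\bar A_1)(N\overline M^2)$, and likewise with the indices exchanged. We have therefore shown that $\operatorname{Im}\mathcal P(N\overline M^2)=0$, where

$$\mathcal P=(\partial_1+A_1+A_2)(\bar\partial_2+2\bar A_1)+(\partial_2+A_1+A_2)(\bar\partial_1+2\bar A_2).$$

This operator is real. Indeed, its second-order part minus the conjugate is

$$[\partial_1,\bar\partial_2]+[\partial_2,\bar\partial_1]=(\overline M\dot M-M\dot{\overline M})\,\partial_u.$$

Its first-order part is a real operator plus $M\dot{\overline M}\partial_u$, so the two imaginary parts cancel. Its zeroth-order part, $2\sum_i\partial_i\bar\partial_i\log V_i+2|A_1+A_2|^2$, is real. We conclude that

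$$\mathcal Py=0.\tag{13}$$

*The vanishing of $y$.* Eq. (13) is hyperbolic except at the poles, where it degenerates. The usual multiplier method applies, but the multiplier must be adapted to the poles.

Return to the Bondi normalization and use coordinates $(T,x)$, with $T=s+t$. By Eq. (4), the gradients along the two families are

$$D_1=\nabla+\frac M{V_2}\partial_T,\qquad D_2=\nabla-\frac M{V_1}\partial_T.$$

The principal part of Eq. (13) is a positive multiple of

$$G(dy,dy)=D_1y\cdot D_2y=|\nabla y|^2+2b\,y_T\,M\cdot\nabla y-a|M|^2y_T^2,$$

where $a=1/(V_1V_2)>0$ and $2b=1/V_2-1/V_1$. Its first-order terms are combinations of $D_1y$ and $D_2y$. So the equation has the form

$$\operatorname{div}(G\,dy)+h\cdot\nabla y+(j\cdot M)\,y_T+cy=0,\tag{14}$$

with $h,j,c$ smooth. This form survives rescaling $y$ by a positive function and patching charts with a partition of unity. It therefore holds on the whole slab.

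The substitution $y\to e^{\gamma|M|^2}y$ changes $c$ at the poles by $4k^2\gamma$. We use it to arrange that $c=-1$ there.

Suppose that $y=0$ on the cut $s=s_0$, and work on the compact region $s_0\le s\le s_1$. There, a smooth function vanishing at the poles is $O(|M|)$. Define

$$\mathcal E=|\nabla y|^2+|M|^2y_T^2+y^2,\qquad W=\partial_T+w\cdot\nabla,$$

$$J=(Wy)\,G\,dy-\tfrac12\big(G(dy,dy)+y^2\big)W.$$

The vector $w$, and a function $\eta$ used below, are still to be chosen. We have the identity

$$\operatorname{div}J=(Wy)\big(\operatorname{div}(G\,dy)-y\big)-\tfrac12(\mathcal L_WG)(dy,dy)-\tfrac12(\operatorname{div}W)\big(G(dy,dy)+y^2\big).$$

Let $\mu$ be the derivative of $M$ along $W$. Using Eq. (14), and keeping only the terms not bounded by $\mathcal E$, we find

$$\begin{aligned}e^{\Lambda T-\eta}\operatorname{div}(e^{\eta-\Lambda T}J)={}&-\Lambda J(T)+y_T\nabla y\cdot(\nabla\eta-h-b\mu)\\&+y_T^2\,M\cdot(a\mu+b\nabla\eta-j)+O(\mathcal E).\end{aligned}\tag{15}$$

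The last term is independent of the constant $\Lambda$.

At the poles $\mu=M_T+kw$ with $k\ne0$, so $\mu$ can be prescribed there through $w$. So can $\nabla\eta$. We choose

$$\mu=\frac{j-bh}{a+b^2},\qquad\nabla\eta=h+b\mu\qquad\text{at the poles}.$$

Both parentheses in Eq. (15) are then $O(|M|)$, and their terms become $O(\mathcal E)$. By cutting $w$ off close to the poles we can also make $|w||M|$ as small as we please. Then, for some $c_0>0$,

$$-J(T)=\tfrac12\big(|\nabla y|^2+a|M|^2y_T^2+y^2\big)-(w\cdot\nabla y)\big(bM\cdot\nabla y-a|M|^2y_T\big)\ge c_0\mathcal E.$$

For large $\Lambda$, the right side of Eq. (15) is therefore at least $\mathcal E$.

To find the flux through a cut, write $W=f\partial_u+w\cdot D_1$, where $f=(1-w\cdot M/V_2)/\dot T$ is bounded below by a positive constant. Using $D_2=D_1-M\partial_u$, we obtain

$$J(s)=-\frac1{2V_1}\Big[f\big(|D_1y|^2+y^2\big)+(w\cdot D_1y)(M\cdot D_1y)\Big]\le0.$$

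This contains only derivatives along the cut, so it vanishes at $s=s_0$. The divergence theorem now gives $\int e^{\eta-\Lambda T}\mathcal E\le0$, and hence $y=0$. Reversing the sign of $\Lambda$ gives the same conclusion for $s<s_0$.

*The recovery of $\xi$.* To a function $f$ on the sphere, associate the vector (its standard tractor [9])

$$\Xi=\big(f+\tfrac12\Delta f,\ \tfrac12(\Delta f)\,x-\nabla f\big).$$

At each point, $\Xi\cdot l$ has the same value, gradient and Laplacian as $f$. With $S=\eth^2f$, Eq. (3) gives

$$d\Xi(v)=(v\cdot\operatorname{div}S)\,l-(0,Sv).$$

Take $f=F(s,t,\cdot)$, so that $S=\sigma(H_1,x)-\sigma(H_2,x)$. On the curve $F=0$ we have $S=0$ and $\operatorname{div}S=N(M,\cdot)$. The tangent $v$ to the curve is orthogonal to $M$, so $y=0$ gives $d\Xi(v)=0$.

Thus $\Xi$ is a function $\xi(s,t)$ on the strip. It is nowhere zero, since $M\ne0$ or $k\ne0$. It is also smooth up to the edges. Indeed, the Morse lemma with parameters makes $t-t_\pm(s)$ a signed squared radius near a pole, and a smooth even function of the radius is a smooth function of its square [10].

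Over the interior of the strip, $F-Y$ vanishes on $F=0$ together with its first two $x$-derivatives, while $\nabla F\ne0$. Hence $F-Y=O(F^3)$, and so

$$Y_s=V_1,\qquad Y_t=-V_2,\qquad Y_{st}=0\qquad\text{on }F=0.$$

The closed curve $F=0$ lies in the circle $Y=0$, and therefore equals it. Since $\xi_{st}\cdot l$ vanishes on this circle, $\xi_{st}$ is a multiple of $\xi$. These relations extend to the edges, where $\xi$ is null and $Y$ vanishes only at the pole. So $\xi$ is an admissible solution of Eq. (5), and Eq. (6) returns the given pair. This proves Result B.

### 2.4 Three congruences

The construction yields two congruences without axial symmetry. It cannot yield three.

**Result C.** *Suppose that three good families have the same slab and that no two share a cut. Suppose that at least two of them contain a cut on which the news vanishes. Then, on each connected component of the interior of the support of $N$, there is a Bondi frame in which $V_1(s,\theta,\phi)$ is independent of $\phi$. In particular, the news there is axially symmetric and linearly polarized.*

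The hypothesis on the news holds for any families covering $\mathfrak I^+$ if there is no radiation before some retarded time.

To prove the result, note that Result B applies to all three pairs. By Eq. (7), wherever $N\ne0$ the vectors $M_{12},M_{23},M_{13}$ are nonzero eigenvectors of $N$. The two eigenvalues are distinct and $M_{13}=M_{12}+M_{23}$. So the three vectors are parallel, and $M_{13}=\kappa M_{12}$ with $\kappa\ne0,1$. If $r$ labels the third family, Eq. (4) gives

$$V_3\,dr=(1-\kappa)V_1\,ds+\kappa V_2\,dt.\tag{16}$$

Let $\xi,\lambda$ belong to the first pair, and consider a circle on which $\lambda\ne0$. By Eq. (16), $r$ is a function of $(s,t)$ near this circle. Now $|M_{12}|^2=-\xi\cdot\xi$ depends only on $(s,t)$, and similarly $|M_{13}|$ depends only on $(s,r)$. So $\kappa$ is constant on the circle. By Eq. (16) again, so is $V_1/V_2$.

The fixed vector $\xi_s+(V_1/V_2)\xi_t$ is then orthogonal to $l$ all round the circle, and must be a multiple of $\xi$. Thus

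$$\xi\wedge\xi_s\wedge\xi_t=0.\tag{17}$$

By continuity this holds over the support of $N$.

Neither $\xi_s$ nor $\xi_t$ is parallel to $\xi$, since $Y_sY_t\neq0$ on the circle. So $\xi\wedge\xi_s$ and $\xi\wedge\xi_t$ define the same plane $\Pi$. By Eq. (5),

$$\partial_t(\xi\wedge\xi_s)=\xi_t\wedge\xi_s,\qquad\partial_s(\xi\wedge\xi_t)=\xi_s\wedge\xi_t.$$

Hence $\Pi$ is constant on each component. It is timelike: $\xi_s\cdot l>0$ on the whole circle, so the part of $\xi_s$ orthogonal to $\xi$ is timelike.

Choose the Lorentz frame in which $\Pi$ is the $(0,3)$-plane. The circles are then parallels, and $V_1=Y_s$ is constant on each. This proves Result C.

The example (9) violates Eq. (17). It therefore has two congruences on $\mathfrak I^+$, and no third that shares no cut with them.

### 2.5 Uniqueness

We now drop all assumptions on the vanishing of the news and return to the full class of [1]. Generically, even a single additional cut is impossible, however far it lies from those of the family.

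**Result D.** *Among the smooth functions $H(s,x)$ with $H_s>0$, in the Whitney $C^\infty$ topology, there is a residual (hence dense) set for which the cuts $H(s,\cdot)$ are the only real good cuts in the slab.*

To show this, let $Z$ be another real good cut. Write $s=\chi(\zeta,\bar\zeta)$ on it, and translate the flat chart so that a pole is at $\zeta=0$. Regard $V$, $N=V_{\zeta\zeta}/V$ and $\Psi=N_{\bar\zeta}$ as functions of $(s,\zeta,\bar\zeta)$. Eq. (1) for $Z=H(\chi,\zeta,\bar\zeta)$ reads

$$V\chi_{\zeta\zeta}+2V_\zeta\chi_\zeta+V_s\chi_\zeta^2=0.\tag{18}$$

Eq. (11) holds along $Z$, since its derivation needs only one cut of the second family. With $M=-V\chi_\zeta$, it becomes

$$\chi_{\bar\zeta}\,(2\Psi+\chi_{\bar\zeta}N_s)=\chi_\zeta\,(2\bar\Psi+\chi_\zeta\bar N_s).\tag{19}$$

Take formal Taylor series at the pole and set $\bar\zeta=0$. Since $\chi_\zeta(0)=0$, Eq. (18) makes $\chi(\zeta,0)$ constant. Its $\bar\zeta$-derivative shows that $\pi=\chi_{\bar\zeta}(\zeta,0)$ satisfies $V\pi''+2V_\zeta\pi'=0$. Hence

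$$\pi=\nu\big(\zeta-(V_\zeta/V)\zeta^2+\cdots\big),$$

where $\nu$ is real, and nonzero because the pole is nondegenerate. Eq. (19) reduces to $2\Psi+\pi N_s=0$. Its first three coefficients give, at the pole,

$$\Psi=0,\qquad2\Psi_\zeta+\nu N_s=0,\qquad\Psi_{\zeta\zeta}+\nu\,(N_{s\zeta}-N_sV_\zeta/V)=0.\tag{20}$$

These equations determine $V_{\zeta\zeta\bar\zeta}$, $V_{\zeta\zeta\zeta\bar\zeta}$ and $V_{\zeta\zeta\zeta\zeta\bar\zeta}$ rationally, in terms of $\nu$ and the remaining derivatives. They are six real conditions with one free parameter. The 6-jet of $H$ at the pole therefore lies in a semialgebraic set of codimension at least 5, which is a finite union of submanifolds.

Thom's theorem [11] states that the functions whose jets are transverse to a given submanifold form a residual set. The domain here has dimension 3, so transversality means that these submanifolds are missed altogether. Applying this in two charts covering the sphere proves Result D.

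### 2.6 Isolation

It remains to decide when a given congruence has neighbors. Call a cut of $H$ *isolated* if it is not a $C^\infty$ limit of real good cuts outside the family.

**Result E.** *Suppose that the news does not vanish identically on any cut of $H$. Then the following are equivalent:*

1. *The congruence can be continuously deformed into a different one, through good families on the same slab.*
2. *There is an interval of $s$ in which no cut is isolated.*
3. *There is an interval of $s$ on which, after a BMS transformation, $H$ is independent of $\phi$.*

Suppose first that (3) holds, and put $z=\cos\theta$. For axially symmetric $Z$ we have $\eth^2Z=\sin^2\theta\,Z_{zz}$. Eq. (1) becomes the real ordinary differential equation

$$Z_{zz}=S(Z,z),\qquad S(H,z)=H_{zz},$$

which is regular on $[-1,1]$. Solve it with the data $Z=H$ and $Z_z=H_z+\epsilon(s)$ at $z=-1$. For every $C^1$-small $\epsilon(s)$ of compact support this gives a good family on the same slab. Its cuts with $\epsilon\ne0$ are new. So (1) holds, with a free function's worth of congruences.

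Next suppose that (2) fails, so that the isolated cuts are dense. Fix a point on an isolated cut. During a deformation, the cut through this point varies continuously. Whenever it is close to the isolated cut, it belongs to the family $H$, and so equals that cut. Hence the isolated cuts never move, and by density no cut does. Thus (1) implies (2).

To show that (2) implies (3), we begin with the linearized equation $\eth^2g=Ng$ on one cut. Let $*$ denote rotation by a right angle, and put

$$K(f,g)=*(f\nabla g-g\nabla f),\qquad\mathcal L_Kf=K\cdot\nabla f-\tfrac12(\operatorname{div}K)f.$$

This is the standard way to form a Killing vector from two Einstein scales. For any real $f,g$, direct calculation gives

$$\mathcal L_{K(f,g)}f=\mathcal L_{K(f,g)}g=0.\tag{21}$$

Also, $K(f,g)$ is a conformal Killing vector exactly when $f\eth^2g=g\eth^2f$. So each real solution $g$ gives a Killing vector $K(V,g)$ of the metric $V^{-2}d\Omega^2$. This vector vanishes only if $g$ is a constant multiple of $V$.

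The connected isometry group of that metric is compact, and hence Lorentz-conjugate to a subgroup of $SO(3)$. It is not all of $SO(3)$, for then $N$ would vanish on the cut. So the real solutions have dimension at most two (compare [6]). If the dimension is two, $K$ generates a rotation in a suitable frame.

Now consider $\Phi(Z)=\eth^2Z-\sigma(Z,\cdot)$ on a Sobolev space of real functions of high order. Its linearization has injective symbol, and hence closed range. Project $\Phi$ onto this range at a given cut and apply the implicit function theorem. All nearby real good cuts then lie on a smooth manifold whose dimension is that of the kernel. Under (2) the dimension must be two.

Parametrize this manifold as $Z(s,\epsilon)$, with $Z(s,0)=H(s,\cdot)$. Every point $(s,0)$ is a limit of zeros of $\Phi$ with $\epsilon\ne0$. If $\Phi=\epsilon^m\Phi_m$ with $\Phi_m$ smooth, continuity gives $\Phi_m(s,0)=0$. By induction, $\Phi=O(\epsilon^3)$.

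Put $f=Z_s$, $g=Z_\epsilon$ and $K=K(f,g)$. Then

$$f\eth^2g-g\eth^2f=f\Phi_\epsilon-g\Phi_s=O(\epsilon^2).$$

So $K$, $K_s$ and $K_\epsilon$ are all conformal Killing vectors at $\epsilon=0$. Differentiating Eq. (21) and using $f_\epsilon=g_s$, we obtain

$$\mathcal L_{K_s}g=\mathcal L_{K_\epsilon}f.\tag{22}$$

Fix $s$ and choose the frame in which $K\propto\partial_\phi$. Use the Mercator coordinate $\rho$, with $z=\tanh\rho$, and multiply $f$ and $g$ by $\cosh\rho$. They are then functions of $\rho$ alone, with nonzero Wronskian, and

$$f''=(1+q)f,\qquad g''=(1+q)g.$$

Here $q$ represents the news, so $q\not\equiv0$ and $q\to0$ as $|\rho|\to\infty$.

A conformal Killing vector $X$ has $X^\rho=\beta_0+\operatorname{Re}(\beta(\rho)e^{i\phi})$, with $\beta_0$ constant and $\beta''=\beta$. It acts on $g$ by $\mathcal L_Xg=X^\rho g'-(\partial_\rho X^\rho)g$. Let $(\beta_0,\beta)$ belong to $K_s$ and $(\gamma_0,\gamma)$ to $K_\epsilon$. Eq. (22) splits into

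$$\beta_0g'=\gamma_0f',\qquad\beta g'-\beta'g=\gamma f'-\gamma'f.\tag{23}$$

Differentiating the first equation gives $\beta_0g=\gamma_0f$ for large $\rho$. The Wronskian then forces $\beta_0=0$.

Differentiating the second gives $q(\beta g-\gamma f)=0$. On an interval where $q\neq0$ we thus have $\beta g=\gamma f$. Adding its derivative to the second of Eqs. (23) gives $\beta g'=\gamma f'$. The Wronskian forces $\beta=0$ on that interval, and hence everywhere.

So $K_s$ is a multiple of $K$, and the rotation does not change with $s$. In one fixed frame $V$ is independent of $\phi$, and so is $H(s,\cdot)-H(s_0,\cdot)$. A supertranslation removes $H(s_0,\cdot)$. This gives (3) and completes the proof.

**Remark.** The linearized argument of [1] treats every solution other than the multiples of $V$ as complex. For axially symmetric $V$, however, $g=V\int V^{-2}dz$ is a second real solution, and Result E shows that it integrates to actual congruences. In particular, the congruence of an axially symmetric Robinson–Trautman metric is not isolated. The qualification "generic" in the text of [1] is therefore essential.

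## 3. Conclusion

We asked how many asymptotically shear-free and twist-free congruences a radiating space-time can have. In the Kozameh–Newman class there is generically exactly one. Two can occur without axial symmetry, and when one cut is free of news all such pairs come from the linear equation $\xi_{st}=\lambda\xi$. With no radiation at early times, three congruences without common cuts force the radiation to be axially symmetric. Axial symmetry is also the exact condition for a radiating congruence to be deformable.

Results B and C have a restriction that Results D and E do not. Their proofs need $y$ to vanish on one cut, and we have not classified the pairs for which this never happens. Likewise, if two families share some cuts, the remaining cuts fill smaller slabs, and Result B applies only to those slabs that contain such a cut. Whether Result C holds without a news-free cut remains open.
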